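\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\Rhat}{\hat{\mathbb{R}}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Explicit Quadrature Domains and Conformal Mating]{Explicit Quadrature Domains and the Mating of Real Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lazebnik proved that for $-3/4<c<1/4$, the polynomial $z^2+c$ and a congruence subgroup of $\mathrm{PSL}(2,\mathbb{Z})$ are mated by the Schwarz function of a simply connected quadrature domain. We give a short and elementary proof. The domain is given by a formula, and the whole conjugacy is the limit of one contracting iteration. Neither quasiconformal nor David surgery is used, and nothing is assumed about the dynamics of the deltoid.
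\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{conformal mating} of a polynomial with a Fuchsian group is a holomorphic map which acts as the polynomial on one part of the sphere, and as the generators of the group on the rest. When the group has cusps, repelling points of the polynomial must be glued to parabolic points of the group, and the usual constructions need substantial analysis to accomplish this. We show here that for a basic family of examples, classical function theory is enough. We begin by describing the family.

Let $p_c(z):=z^2+c$, with filled Julia set $K(p_c)$ and Julia set $\mathcal{J}(p_c)$. For $c\in(-3/4,1/4)$, the map $p_c$ has an attracting fixed point of multiplier $1-\sqrt{1-4c}\in(-1,1)$. Let $\Gamma$ be the group generated by $z\mapsto-1/z$ and $z\mapsto z+2$. It acts on the upper half-plane $\HH$, and the ideal triangle
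\[ U:=\{z\in\HH : |\re z|<1,\ |z|>1\} \]
is a fundamental domain. The side pairings of $U$ form a continuous map $\rho:\overline{\HH}\setminus U\to\overline{\HH}$, where
\[
\rho(z):=\begin{cases} -1/z & \text{if } |z|\le1,\\ z-2 & \text{if } \re z\ge1,\\ z+2 & \text{if } \re z\le-1,\end{cases}
\]
and $\rho(\infty):=\infty$. (Closures of planar sets are taken in $\Chat$.) Lastly, a domain $\Omega\subset\Chat$ is a \emph{quadrature domain} if $w\mapsto\overline{w}$ extends continuously from $\partial\Omega$ to a meromorphic function on $\Omega$, its \emph{Schwarz function}. We will prove the following, which is the main theorem of \cite{Laz21}. The precise meaning of mating is recalled in Section \ref{sec:mating}.

\begin{thmx}[Lazebnik]\label{thm:A}
For every $c\in(-3/4,1/4)$, there is a simply connected quadrature domain whose Schwarz function is a conformal mating of $p_c$ with $\Gamma$.
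\end{thmx}

Our proof also identifies the domain. It is the image of the right half-plane under
\begin{equation}\label{eq:f}
f(z):=\frac{z+a}{(z^2-s^2)(z+b)},\qquad b:=\frac1a,\qquad s:=\sqrt{\frac{b+3a}{b-a}},
\end{equation}
where $a\in(0,1)$ is any solution of
\begin{equation}\label{eq:parameter}
\frac{(s+a)(s-b)}{(s-a)(s+b)}=1-\sqrt{1-4c}.
\end{equation}

We know of two earlier routes to Theorem \ref{thm:A}. The proof in \cite{Laz21} starts from the deltoid, which corresponds to $c=0$. It quotes the local connectivity of the deltoid limit set from Lee, Lyubich, Makarov and Mukherjee \cite{LLMM}, and reaches the other values of $c$ by quasiconformal surgery. The polynomial and group conjugacies are then built separately and matched along their boundaries. The second route, due to Mj and Mukherjee \cite{MM23,MM25}, applies to far more groups and polynomials (see also \cite{LLM,LMM}). It rests on the David extension theorem of Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN}, on David's integrability theorem, and on removability results.

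The proof below uses none of these results, and solves no Beltrami equation. Its tools are the Schwarz lemma, the theorems of Riemann, Carath\'eodory and Schoenflies, and the textbook fact that $\mathcal{J}(p_c)$ is a Jordan curve. Working from a formula was suggested in \cite[Section 9]{Laz21}, where univalence is named as the obstacle. In the coordinates \eqref{eq:f}, univalence reduces to the inequality $4y_1y_2\le(y_1+y_2)^2$. A second short computation shows that the Schwarz function expands the Euclidean metric near the whole boundary of the domain, so that no local study of the parabolic points is needed. A single iteration then produces both conjugacies, already matched. That the limit set is a Jordan curve comes out as a consequence.

Several ideas are borrowed. Euclidean expansion was used for the deltoid in \cite{LLMM}. The lifting of a Riemann map from tile to tile follows \cite{LLMM,Laz21}, and our final separation argument is a variant of one used there. Truncating a hyperbolic metric by a multiple of the Euclidean one is a device of Douady and Hubbard \cite[Expos\'e X]{DH} (see also \cite{TY}). Obtaining a semiconjugacy as a limit of lifted homeomorphisms is familiar from the work of Rees and Shishikura on polynomial matings \cite{Shi}, and the use of compactness in place of a contraction constant goes back to Edelstein \cite{Ede}.

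The paper is organized as follows. Section \ref{sec:family} contains the computations with $f$, and Section \ref{sec:basin} treats the attracting basin. In Section \ref{sec:mating} we define conformal mating. We construct an expanding metric in Section \ref{sec:metric} and prove Theorem \ref{thm:A} in Section \ref{sec:pullback}. Section \ref{sec:remarks} comments on the scope of the method.

\section{A Family of Schwarz Functions}\label{sec:family}

\begin{notation}
Let $R:=\{z\in\mathbb{C}:\re z>0\}$. Fix $a\in(0,1)$, let $b$, $s$, $f$ be as in \eqref{eq:f}, and set
\[ Q(z):=(z^2-s^2)(z+b),\qquad q:=(b+3a)/2. \]
\end{notation}

From $ab=1$ and $s^2(b-a)=2q$ we obtain
\begin{equation}\label{eq:derivative}
Q(-a)=-a(a+b)^2,\qquad f'(z)=-\frac{2(z^2+1)(z+q)}{Q(z)^2}.
\end{equation}
Thus $f$ has degree $3$, and has the four simple critical points $\infty$, $i$, $-i$, $-q$. Its zeros are $\infty$ and $-a$. The fiber over any $w\in\Chat\setminus\{0\}$ consists of the three roots of $Q(z)-(z+a)/w$, and these have sum $-b$.

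\begin{prop}\label{prop:univalent}
The map $f$ is injective on $\overline{R}$.
\end{prop}

\begin{proof}
Suppose that $f(z_1)=f(z_2)=w$ for distinct $z_1,z_2\in\overline{R}$. As $\infty$ is the only zero of $f$ in $\overline R$, we have $w\ne0$, and
\[ Q(z)-(z+a)/w=(z-z_1)(z-z_2)(z+z_1+z_2+b). \]
Put $w_1:=z_1+a$, $w_2:=z_2+a$ and $w_3:=z_1+z_2+b-a$. Evaluating at $z=-a$ gives $w_1w_2w_3=-a(a+b)^2$, that is,
\begin{equation}\label{eq:product}
w_1w_2=-m\overline{w_3},\qquad\text{where } m:=a(a+b)^2/|w_3|^2>0.
\end{equation}
Write $w_j=x_j+iy_j$, so that $x_1,x_2\ge a$, $x_3\ge b-a>0$ and $y_3=y_1+y_2$. The real and imaginary parts of \eqref{eq:product} read
\[ y_1y_2=x_1x_2+mx_3,\qquad x_1y_2+x_2y_1=m(y_1+y_2). \]
By the first equation $y_1y_2>0$. By the second, $m$ is then a weighted average of $x_1$ and $x_2$, so $m\ge a$. Hence $y_1y_2\ge a^2+a(b-a)=1$ and $|w_3|\le a+b$. Therefore
\[ 4\le4y_1y_2\le(y_1+y_2)^2=|w_3|^2-x_3^2\le(a+b)^2-(b-a)^2=4. \]
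Equality throughout forces $y_1=y_2$ and $x_1=x_2=a$. So $z_1=z_2$, a contradiction.
\end{proof}

\begin{definition}\label{def:sigma}
Let $\Omega:=f(R)$ and $T:=\Chat\setminus\overline{\Omega}$. We write $f^{-1}$ for the inverse of $f:\overline R\to\overline\Omega$, and define $\sigma:\overline{\Omega}\to\Chat$ by
\[ \sigma(f(z)):=f(-z)\quad\text{for } z\in\overline{R}. \]
We call $f(\infty)=0$, $f(i)$ and $f(-i)$ the \emph{cusps}. They divide $\partial T$ into three \emph{sides}.
\end{definition}

Both $\Omega$ and $T$ are $\mathbb{R}$-symmetric Jordan domains, and $\infty=f(s)\in\Omega$. Since $-z=\overline{z}$ on $\partial R$, we have $\sigma(w)=\overline{w}$ on $\partial\Omega$. So $\Omega$ is a simply connected quadrature domain with Schwarz function $\sigma$.

\begin{prop}\label{prop:cover}
Let $\Omega_1:=\sigma^{-1}(\Omega)$.
\begin{enumerate}
\item The set $\Omega_1$ is a Jordan domain, and $\sigma:\overline{\Omega_1}\to\overline{\Omega}$ is a double cover branched only at $f(q)\in\Omega_1$.
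\item The set $\Omega\setminus\overline{\Omega_1}$ consists of three Jordan domains, each bounded by a side of $T$ and an arc of $\partial\Omega_1$. The map $\sigma$ sends the closure of each homeomorphically onto $\overline{T}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in\overline{R}$, let $z,\zeta_1,\zeta_2$ be the fiber of $f$ over $w=f(z)$, listed with multiplicity. By Proposition \ref{prop:univalent}, the points $-\zeta_j$ lie in $R$, except that one $\zeta_j$ equals $z$ when $z\in\{\infty,\pm i\}$. The unordered pair $\{f(-\zeta_1),f(-\zeta_2)\}$ depends continuously on $w\in\overline\Omega$, is mapped to $w$ by $\sigma$, and includes every $\sigma$-preimage of $w$ in $\Omega$. It follows that these pairs sweep out $\overline{\Omega_1}$, that $\overline{\Omega_1}$ meets $\partial\Omega$ exactly at the cusps, and that $\Omega\setminus\overline{\Omega_1}=\sigma^{-1}(T)$.

The two points of a pair coincide only when $\zeta_1=\zeta_2=-q$, which happens for $z=2q-b=3a\in R$. A double cover of a closed disc branched over one interior point is a closed disc, so (1) holds. As this disc touches $\partial\Omega$ exactly at the cusps, $\sigma^{-1}(T)$ consists of three Jordan domains as described. Since $f$ has no critical value in $T$, each is mapped conformally onto $T$. Carath\'eodory's theorem now gives (2).
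\end{proof}

\begin{prop}\label{prop:collar}
We have $|\sigma'(w)|>1$ for all $w\in\Omega$ sufficiently close to $\partial\Omega$.
\end{prop}

\begin{proof}
The coordinate $u:=(z-b)/(z+b)$ maps $R$ onto the unit disc. By \eqref{eq:derivative},
\begin{equation}\label{eq:sigmaprime}
\sigma'(f(z))=-\frac{f'(-z)}{f'(z)}=\frac{z-q}{z+q}\left(\frac{z+b}{z-b}\right)^2=\frac{u-k}{u^2(1-ku)},\qquad k:=\frac{3a-b}{3(a+b)}.
\end{equation}
Since $0<a<b$, we have $|k|<1/3$. For $|u|=r<1$, the modulus of \eqref{eq:sigmaprime} is at least $(r-|k|)/(r^2(1-|k|r))$. At $r=1$, this function of $r$ has value $1$ and derivative $\frac{1+|k|}{1-|k|}-2<0$. So it exceeds $1$ for all $r<1$ close to $1$.
\end{proof}

\section{The Attracting Basin}\label{sec:basin}

Since $f(s)=f(-s)=\infty$, the map $\sigma$ fixes $\infty$. The multiplier there is
\[ \lambda:=\lim_{z\to s}\frac{f(z)}{f(-z)}=\frac{(s+a)(s-b)}{(s-a)(s+b)}. \]
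As $a\to0$ we have $s\to1$ and $b\to\infty$, so $\lambda\to-1$. As $a\to1$ we have $s\to\infty$ and $b\to1$, so $\lambda\to1$. Hence \eqref{eq:parameter} has a solution for each $c\in(-3/4,1/4)$.

\begin{notation}
From now on we fix $c\in(-3/4,1/4)$ and a solution $a$ of \eqref{eq:parameter}, and write $p:=p_c$, $K:=K(p)$, $\mathcal J:=\mathcal{J}(p)$. We recall (see \cite[Chapters VI and VIII]{CG}) that $\mathcal J$ is a Jordan curve and that $\Int K$ is the basin of the attracting fixed point. We have $K\cap\mathbb{R}=[-x_0,x_0]$, where $x_0$ is the repelling fixed point.
\end{notation}

\begin{prop}\label{prop:basin}
There is a conformal map $\psi$ of $\Int K$ onto a domain $A\subset\Omega_1$ which sends the attracting fixed point to $\infty$ and satisfies
\[ \psi\circ p=\sigma\circ\psi,\qquad \psi(0)=f(q),\qquad \psi(\overline{w})=\overline{\psi(w)}. \]
Moreover, $f^{-1}\circ\psi$ is increasing on $(-x_0,x_0)$.
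\end{prop}

\begin{proof}
Let $A_0\subset\Omega$ be a small round disc centered at $\infty$ with $\sigma(A_0)\subset A_0$, and let $A_{n+1}$ be the component of $\sigma^{-1}(A_n)$ containing $\infty$. These domains increase. By Proposition \ref{prop:cover} they are simply connected, and hence so is their union $A$. If $f(q)\notin A$, then every $\sigma:A_{n+1}\to A_n$ is bijective. Then $\sigma$ is an automorphism of $A$ with an attracting fixed point, contrary to the Schwarz lemma. So $f(q)\in A$. Thus $A_{n+1}=\sigma^{-1}(A_n)$ for large $n$, and $\sigma:A\to A$ is proper of degree $2$.

A Riemann map of $A$ sending $\infty$ to $0$ therefore conjugates $\sigma$ to a Blaschke product $e^{i\theta}u(u+\nu)/(1+\overline{\nu}u)$. Exactly one such Riemann map gives $e^{i\theta}=1$, and then $\nu=\lambda$. The same applies to $p$ on $\Int K$, with the same $\lambda$. So there is a unique conformal conjugacy $\psi:\Int K\to A$. It matches the fixed points and the critical points, and it is $\mathbb{R}$-symmetric by uniqueness.

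Lastly, $f^{-1}\circ\psi$ is monotone on $(-x_0,x_0)$, and conjugates $p$ to $\tau:=f^{-1}\circ\sigma\circ f$. For real $x\neq q$ near $q$, the derivative $\tau'(x)=-f'(-x)/f'(\tau(x))$ has the sign of $x-q$, by \eqref{eq:derivative}. So both $\tau$ and $p$ have a local minimum at their critical point, and the conjugacy is increasing.
\end{proof}

\section{The Topological Mating}\label{sec:mating}

Let $\iota(z):=-\overline{z}$. Each branch of $\rho$ is the reflection in a side of $U$ followed by $\iota$. In particular, $\rho=\iota$ on $\partial U$. Repeated reflection of $U$ gives a locally finite tessellation of $\HH$ by ideal triangles, and $\rho^n$ maps each triangle of generation $n$ onto $U$.

On $\Rhat$, the map $\rho$ is an orientation-preserving double cover which fixes $\infty$ and exchanges $\pm1$. The sets $\rho^{-n}\{\infty,1,-1\}$ exhaust the vertices of the tessellation, which are dense in $\Rhat$. Matching these sets in order with the $(3\cdot2^n)$-th roots of unity defines a homeomorphism $\mathcal{E}$ of $\Rhat$ onto the unit circle $\mathbb{T}$, with
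\[ \mathcal{E}(\rho(t))=\mathcal{E}(t)^2,\qquad \mathcal{E}(\infty)=1,\qquad \mathcal{E}(1)=e^{2\pi i/3},\qquad \mathcal{E}(-t)=\overline{\mathcal{E}(t)}. \]
Let $\Phi:\mathbb{T}\to\mathcal J$ be the boundary extension of the B\"ottcher map $\Chat\setminus\overline{\mathbb D}\to\Chat\setminus K$. It is an $\mathbb{R}$-symmetric homeomorphism conjugating $z\mapsto z^2$ to $p$, and $\Phi(1)=x_0$. Let $\sim$ be the equivalence relation on $\overline{\HH}\sqcup K$ which identifies $t\in\Rhat$ with $\Phi(\mathcal{E}(t))$.

\begin{definition}[\cite{Laz21}]\label{def:mating}
The \emph{fundamental tile} $T_f$ is $\overline{T}$ with the cusps removed. The \emph{escaping set} $I(\sigma)$ consists of the points whose $\sigma$-orbit meets $T_f$, and $K(\sigma):=\Chat\setminus I(\sigma)$. The map $\sigma$ is a \emph{conformal mating} of $p$ with $\Gamma$ if there are continuous maps $\psi_p:K\to K(\sigma)$ and $\psi_\Gamma:\overline{\HH}\to\overline{I(\sigma)}$, conformal in the interiors, for which:
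\begin{enumerate}
\item $\psi_p\circ p=\sigma\circ\psi_p$ on $K$,
\item $\psi_\Gamma(\overline{U}\cap\HH)=T_f$, and $\psi_\Gamma\circ\rho=\sigma\circ\psi_\Gamma$ on $\overline{\HH}\setminus U$,
\item $\psi_\Gamma(z)=\psi_p(w)$ exactly when $z\sim w$.
\end{enumerate}
\end{definition}

\begin{rem}
In \cite{Laz21}, the cubic map is univalent on a closed disc with three critical points on its boundary. Precomposing $f$ with $u\mapsto(1+u)/(1-u)$ puts it in this form without changing $\sigma$. If a bounded $\Omega$ is wanted, one may also postcompose $f$ with a real M\"obius map having its pole in $T$.
\end{rem}

\begin{notation}
Let $S:=(\overline{\HH}\sqcup K)/\!\sim$. This is a topological sphere containing the Jordan curve $\mathcal J=\Rhat$. Since $\Phi\circ\mathcal{E}$ reverses the boundary orientations, $S$ has an orientation agreeing with those of $\HH$ and $\Int K$. The maps $\rho$ and $p$ together define a continuous map
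\[ G:S\setminus U\to S. \]
We extend $\iota$ to an involution of $S$ by $\iota(w):=\overline{w}$ on $K$. Its fixed set is a Jordan curve, the \emph{equator}, formed by the positive imaginary axis in $\HH$ and by $[-x_0,x_0]\subset K$. A map $h$ from a subset of $S$ to $\Chat$ is \emph{symmetric} if $h(\iota(x))=\overline{h(x)}$.

Let $H\subset\HH$ be the open ideal hexagon with vertices $\infty,0,\pm1,\pm3$. Its closure is the union of $\overline U$ and the three adjacent closed triangles.
\end{notation}

The map $\rho$ wraps the six half-planes outside $H$ twice around the three half-planes outside $U$. Hence
\begin{equation}\label{eq:modelcover}
G:S\setminus H\to S\setminus U
\end{equation}
is a double cover of closed discs, branched only at the critical point of $p$.

\begin{prop}\label{prop:hexagon}
There is a symmetric homeomorphism $\phi:\overline{H}\to\Chat\setminus\Omega_1$ which maps $U$ conformally onto $T$, sends the vertices of $U$ to the cusps with $\phi(\infty)=f(\infty)$, and satisfies $\sigma\circ\phi=\phi\circ\rho$ on $\overline{H}\setminus U$.
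\end{prop}

\begin{proof}
Exactly one conformal map $\phi:U\to T$ has a boundary extension sending $\infty$ to $f(\infty)$ and $\{\pm1\}$ to $\{f(\pm i)\}$. By uniqueness it is symmetric, so
\begin{equation}\label{eq:sides}
\sigma\circ\phi=\overline{\phi}=\phi\circ\iota=\phi\circ\rho\quad\text{on }\partial U.
\end{equation}
For a side $\ell$ of $U$, let $T_\ell$ be the component of $\Omega\setminus\overline{\Omega_1}$ along $\phi(\ell)$. On the closed triangle adjacent to $U$ along $\ell$, define $\phi$ to be $(\sigma|_{\overline{T_\ell}})^{-1}\circ\phi\circ\rho$. This is a homeomorphism onto $\overline{T_\ell}$ by Proposition \ref{prop:cover}, and it agrees with the original map on $\ell$ by \eqref{eq:sides}. The four pieces form the required map.
\end{proof}

\section{An Expanding Metric}\label{sec:metric}

\begin{notation}
Fix hyperbolic discs $V_0\Subset V$ in $\Int K$ which are centered at the attracting fixed point and contain $0$. They are $\mathbb R$-symmetric, and forward invariant by the Schwarz lemma. Let
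\[ X:=\overline{\Omega}\setminus\psi(V). \]
This is a closed annulus in $\mathbb{C}$, which the real line cuts into closed Jordan discs $X^+$ and $X^-$. It omits the critical value $\psi(c)$, so the cover $\sigma:\overline{\Omega_1}\to\overline{\Omega}$ has two continuous sections over each of $X^+$ and $X^-$. We call these four maps the \emph{inverse branches}. They take values in $X$, because $\psi(V)$ is forward invariant.
\end{notation}

\begin{prop}\label{prop:metric}
There is a metric $\delta$ on $X$, inducing the usual topology, such that
\[ \delta(g(x),g(y))<\delta(x,y) \]
for every inverse branch $g$ and all distinct $x,y$ in its domain.
\end{prop}

\begin{proof}
Let $\eta$ be the density of the hyperbolic metric of the annulus $B:=\Omega\setminus\psi(\overline{V_0})$. It tends to $\infty$ at $\partial\Omega$, where we set $\eta:=\infty$. Let $X_1:=\Omega\cap\sigma^{-1}(X)$. This is a subset of $X$ on which $\sigma'\neq0$, and
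\begin{equation}\label{eq:pick}
\eta(\sigma(w))\,|\sigma'(w)|>\eta(w)\quad\text{for } w\in X_1.
\end{equation}
Indeed, this is trivial if $\sigma(w)\in\partial\Omega$. Otherwise it is the Schwarz--Pick lemma, since $\sigma:\sigma^{-1}(B)\to B$ is a covering and $\sigma^{-1}(B)\subsetneq B$.

By Proposition \ref{prop:collar}, the set $E:=\{w\in X_1:|\sigma'(w)|\le1\}$ is a compact subset of $B$. Choose $M>0$ with $M|\sigma'|>\eta$ on $E$, and let $\mu:=\min(\eta,M)$. This function is positive, continuous and $\mathbb R$-symmetric on $X$. We have $M|\sigma'|>\mu$ both on $E$ and on $X_1\setminus E$. Together with \eqref{eq:pick}, this gives
\begin{equation}\label{eq:expansion}
\mu(\sigma(w))\,|\sigma'(w)|>\mu(w)\quad\text{for } w\in X_1.
\end{equation}

Let $\delta$ be the path metric of $\mu(w)|dw|$ on $X$. It is bounded below by a multiple of the Euclidean distance. On the other hand, $f^{-1}(X)$ is a smoothly bounded annulus in $\Chat$, and the homeomorphism $f:f^{-1}(X)\to X$ is Lipschitz from the spherical path metric to $\delta$. So $\delta$ is finite and induces the usual topology.

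By compactness, distinct $x,y\in X^\pm$ are joined by a shortest path $\gamma$ in $X$. After folding along the real line, we may assume that $\gamma\subset X^\pm$. Being shortest, $\gamma$ passes through each cusp at most once. At all its other points, $g$ takes values in $X_1$ and agrees locally with a holomorphic inverse of $\sigma$. So $g\circ\gamma$ is strictly shorter than $\gamma$, by \eqref{eq:expansion}.
\end{proof}

\section{The Pullback Argument}\label{sec:pullback}

\begin{definition}
A homeomorphism $h:S\to\Chat$ is \emph{admissible} if it is symmetric, equals $\phi$ on $\overline{U}$, and equals $\psi$ on $\overline{V}$.
\end{definition}

\begin{prop}\label{prop:exists}
Admissible homeomorphisms exist.
\end{prop}

\begin{proof}
Write $V\cap\mathbb{R}=(v_-,v_+)$ and $\psi(v_\pm)=f(t_\pm)$, where $0<t_-<t_+<\infty$ by Proposition \ref{prop:basin}. Outside $U\cup V$, the equator consists of an arc from $i\in\partial U$ to $v_-$ and an arc from $v_+$ to $x_0\sim\infty$. We have $\phi(\infty)=f(\infty)$ and, by symmetry, $\phi(i)=f(0)$. Map the two arcs homeomorphically onto $f([0,t_-])$ and $f([t_+,\infty])$, agreeing with $\phi$ and $\psi$ at the endpoints. The equator is now mapped homeomorphically onto $\Rhat$.

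Fix a hemisphere of $S$. Since $\phi$ and $\psi$ both preserve orientation, they send the halves of $U$ and $V$ in this hemisphere to the same side of $\Rhat$. The rest of the hemisphere is a Jordan disc whose boundary has been mapped homeomorphically onto $\partial X^+$ or $\partial X^-$. Extend the map over this disc by the Schoenflies theorem, and over the other hemisphere by symmetry.
\end{proof}

Let $Y:=S\setminus(U\cup V)$. Every admissible $h$ maps $Y$ onto $X$, maps the equator onto $\Rhat$, and equals $\phi$ on $U$. So the two halves $Y^\pm:=h^{-1}(X^\pm)$ of $Y$ do not depend on $h$.

\begin{prop}\label{prop:pullback}
To each admissible $h$ one can assign an admissible $h^*$ so that:
\begin{enumerate}
\item $\sigma\circ h^*=h\circ G$ on $S\setminus U$,
\item $h^*=\phi$ on $\overline{H}$, and $h^*=\psi$ on $p^{-1}(\overline{V})$,
\item for each $x\notin\overline{H}\cup p^{-1}(\overline{V})$ there is an inverse branch $g$, independent of $h$, with $h^*(x)=g(h(G(x)))$.
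\end{enumerate}
\end{prop}

\begin{proof}
The homeomorphism $h:S\setminus U\to\overline{\Omega}$ matches the critical values $c$ and $\psi(c)$ of the double covers \eqref{eq:modelcover} and $\sigma:\overline{\Omega_1}\to\overline{\Omega}$. It therefore lifts to exactly two homeomorphisms $S\setminus H\to\overline{\Omega_1}$. Let $h^*$ be the one which agrees with $\phi$ at the vertex $\infty$. It is symmetric, by uniqueness. On the connected set $\partial H$, both $h^*$ and $\phi$ are lifts of $h\circ G=\phi\circ\rho$, so they agree there. Setting $h^*:=\phi$ on $H$, we obtain a symmetric homeomorphism $S\to\Chat$ satisfying (1).

On the closed disc $p^{-1}(\overline{V})\supset\overline{V}$, the two lifts of $h\circ G=\psi\circ p$ are $w\mapsto\psi(w)$ and $w\mapsto\psi(-w)$. Now $f^{-1}\circ h^*$ maps $[-x_0,x_0]$ injectively into $[0,\infty]$ and sends $x_0$ to $\infty$, so it is increasing. By Proposition \ref{prop:basin}, $h^*$ must be the first lift. This proves (2), and shows that $h^*$ is admissible.

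For $x$ as in (3), we have $G(x)\in Y^\pm$ for some choice of sign. Let $\xi:Y^\pm\to S\setminus H$ be the section of \eqref{eq:modelcover} through $x$. Then $g:=h^*\circ\xi\circ h^{-1}$ is an inverse branch on $X^\pm$, and $h^*(x)=g(h(G(x)))$. This branch is determined by its value at the cusp $f(\infty)$. Since $\xi(\infty)\in\partial H$, that value is $\phi(\xi(\infty))$, whatever $h$ is.
\end{proof}

\begin{thm}\label{thm:conjugacy}
There is an admissible homeomorphism $h:S\to\Chat$, conformal on $\HH$ and on $\Int K$, such that $\sigma\circ h=h\circ G$ on $S\setminus U$.
\end{thm}

\begin{proof}
Let $h_0$ be admissible, and define $h_{n+1}:=h_n^*$.

\medskip

We first show that $(h_n)$ converges. For admissible $h$ and $\tilde h$, let
\[ D(h,\tilde h):=\max_{x\in Y}\delta(h(x),\tilde h(x))\le\diam_\delta X. \]
Fix $\varepsilon>0$. The pairs $(x,y)$ in $X^\pm$ with $\delta(x,y)\ge\varepsilon$ form a compact set. So by Proposition \ref{prop:metric} there is $\kappa>0$ such that
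\[ \delta(g(x),g(y))\le\max\{\varepsilon,\ \delta(x,y)-\kappa\} \]
for each inverse branch $g$ and all $x,y$ in its domain. Parts (2) and (3) of Proposition \ref{prop:pullback} now give $D(h^*,\tilde h^*)\le\max\{\varepsilon,D(h,\tilde h)-\kappa\}$. Hence
\[ D(h_m,h_n)\le\max\{\varepsilon,\ \diam_\delta X-n\kappa\}\quad\text{for } m\ge n. \]
All the $h_n$ agree off $Y$, so they converge uniformly on $S$ to a continuous map $h$. This map is symmetric, equals $\phi$ on $\overline U$ and $\psi$ on $\overline V$, and satisfies $\sigma\circ h=h\circ G$. It is onto, as a uniform limit of surjections from a compact space.

\medskip

Next we consider $h$ away from $\mathcal J$. By Proposition \ref{prop:pullback} and induction on $N$, if the $G$-orbit of $x$ reaches $\overline{U}\cup\overline{V}$ within $N$ steps, then $h_n(x)=h_N(x)$ for all $n\ge N$. Thus each $x\in S\setminus\mathcal J$ has an open neighborhood $W$ on which $h=h_n$ for all large $n$. In particular, $h$ is injective on $W$ and $h(W)$ is open. If $y\notin W$, then $h_n(y)\notin h(W)$ for all large $n$, and so $h(y)\notin h(W)$. We conclude that
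\begin{equation}\label{eq:fibers}
h^{-1}(h(x))=\{x\}\quad\text{for all } x\in S\setminus\mathcal J.
\end{equation}
On $p^{-n}(V)$ we have $\sigma^n\circ h=\psi\circ p^n$, and inside a triangle of generation $n$ we have $\sigma^n\circ h=\phi\circ\rho^n$. A continuous lift of a holomorphic map through a nonconstant holomorphic map is holomorphic. So $h$ is holomorphic on $\Int K$ and inside each triangle, and by Morera's theorem also across the sides of the triangles. By \eqref{eq:fibers}, it is conformal on $\Int K$ and on $\HH$.

\medskip

It remains to prove that $h$ is injective on $\mathcal J$. Suppose that $h(x)=h(y)$ for distinct $x,y\in\mathcal J=\Rhat$. The geodesic $\gamma\subset\HH$ from $x$ to $y$ divides $\HH$ into half-planes $W_1$ and $W_2$. By \eqref{eq:fibers}, the set $L:=h(\gamma)\cup\{h(x)\}$ is a Jordan curve, disjoint from the connected sets $h(W_1)$, $h(W_2)$ and $h(\Int K)$. The open set $h(\HH)$ meets $L$, and so meets both components of $\Chat\setminus L$. Hence $h(W_1)$ and $h(W_2)$ lie in different components, and we may assume that $L$ separates $h(W_1)$ from $h(\Int K)$.

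The arc $\overline{W_1}\cap\mathcal J$ lies in the closures of both $W_1$ and $\Int K$, so $h$ maps it into $L$. By \eqref{eq:fibers} its image misses $h(\gamma)$, and so $h$ is constant on this arc. By the reflection principle $h$ is then constant on $\HH$, a contradiction. Thus $h$ is a continuous bijection between spheres, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We saw after Definition \ref{def:sigma} that $\sigma$ is the Schwarz function of the simply connected quadrature domain $\Omega$. Let $h$ be as in Theorem \ref{thm:conjugacy}. Then $h(\overline{U}\cap\HH)=T_f$, and the points of $S$ whose $G$-orbit meets $\overline{U}\cap\HH$ are exactly those of $\HH$. So $I(\sigma)=h(\HH)$ and $K(\sigma)=h(K)$. Set $\psi_p:=h|_K$ and $\psi_\Gamma:=h|_{\overline{\HH}}$. Conditions (1) and (2) of Definition \ref{def:mating} hold because $h$ conjugates $G$ to $\sigma$, and Condition (3) holds because $h$ is well defined and injective on $S$.
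\end{proof}

\section{Remarks}\label{sec:remarks}

The value $c=0$ corresponds to $a=1/\sqrt3$. Then $s=b=q=\sqrt3$ and $k=0$, the domain $\Omega$ is the exterior of a deltoid, and \eqref{eq:sigmaprime} becomes the identity $|\sigma'|=|u|^{-2}$ behind the expansion used in \cite{LLMM}. For $k\ne0$ the critical point of $\sigma$ is finite, so Euclidean expansion cannot hold throughout $\Omega$. It survives near $\partial\Omega$ when $|k|<1/3$, and $k$ runs over exactly the interval $(-1/3,1/3)$ as $a$ runs over $(0,1)$. This is why one computation covers the whole range of Theorem \ref{thm:A}.

The argument depends on the formula \eqref{eq:f} and on real symmetry. It is not a substitute for surgery in the higher-degree setting of \cite[Theorem B]{Laz21} or in the general theory of \cite{MM23,MM25,LLM}. Nor does it address the uniqueness of the mating up to M\"obius conjugacy, which is not part of Theorem \ref{thm:A} and for which we refer to \cite{MM25}.

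\begin{thebibliography}{LMMN20}

\bibitem[CG93]{CG}
L.~Carleson and T.~W. Gamelin, \emph{Complex Dynamics}, Springer, New York, 1993.

\bibitem[DH85]{DH}
A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes, I--II}, Publ. Math. Orsay, 1984--85.

\bibitem[Ede62]{Ede}
M.~Edelstein, On fixed and periodic points under contractive mappings, \emph{J. London Math. Soc.} 37 (1962), 74--79.

\bibitem[Laz21]{Laz21}
K.~Lazebnik, Quadrature domains and the real quadratic family, \emph{Conform. Geom. Dyn.} 25 (2021), 104--125.

\bibitem[LLMM23]{LLMM}
S.-Y. Lee, M.~Lyubich, N.~G. Makarov, and S.~Mukherjee, Dynamics of Schwarz reflections: the mating phenomena, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023), no.~6; arXiv:1811.04979.

\bibitem[LLM24]{LLM}
Y.~Luo, M.~Lyubich, and S.~Mukherjee, A general dynamical theory of Schwarz reflections, B-involutions, and algebraic correspondences, arXiv:2408.00204.

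\bibitem[LMM26]{LMM}
Y.~Luo, M.~Mj, and S.~Mukherjee, Mateability of Fuchsian lattices with polynomials, and failure of algebraicity, arXiv:2611.25006.

\bibitem[LMMN20]{LMMN}
M.~Lyubich, S.~Merenkov, S.~Mukherjee, and D.~Ntalampekos, David extension of circle homeomorphisms, welding, mating, and removability, arXiv:2010.11256.

\bibitem[MM23]{MM23}
M.~Mj and S.~Mukherjee, Combining rational maps and Kleinian groups via orbit equivalence, \emph{Proc. Lond. Math. Soc.} 126 (2023); arXiv:2103.00835.

\bibitem[MM25]{MM25}
M.~Mj and S.~Mukherjee, Matings, holomorphic correspondences, and a Bers slice, arXiv:2304.12699.

\bibitem[Shi00]{Shi}
M.~Shishikura, On a theorem of M.~Rees for matings of polynomials, in \emph{The Mandelbrot Set, Theme and Variations}, London Math. Soc. Lecture Note Ser. 274, Cambridge Univ. Press, 2000, 289--305.

\bibitem[TY96]{TY}
Tan Lei and Y.~Yin, Local connectivity of the Julia set for geometrically finite rational maps, \emph{Sci. China Ser. A} 39 (1996), 39--47.

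\end{thebibliography}

\end{document}
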